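\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title[Nonexistence of shrinkers by one integration]
{Nonexistence of shrinkers for the harmonic map flow by one integration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bizo\'n and Wasserman proved that for $d\geq 7$ the harmonic map flow from
$\mathbb{R}^d$ into $S^d$ admits no equivariant shrinkers. We give a simpler
proof, which integrates a single differential inequality and needs no separate
treatment of the borderline dimension $d=7$.
\end{abstract}
\maketitle

The subject of this note is self-similar blowup for the harmonic map flow
\begin{equation}\label{flow}
  u_t=\Delta u+|\nabla u|^2u\,,\qquad
  u(t,\cdot):\mathbb{R}^d\to S^d\subset\mathbb{R}^{d+1}\,.
\end{equation}
An equivariant shrinker is a solution, defined for $t<0$, of the form
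\begin{equation}\label{ansatz}
  u(t,x)=\left(\frac{x}{|x|}\,\sin f(y),\,\cos f(y)\right),\qquad
  y=\frac{|x|}{\sqrt{-t}}\,.
\end{equation}
For such maps Eq.~\eqref{flow} becomes
\begin{equation}\label{eqf}
  f''+\left(\frac{d-1}{y}-\frac{y}{2}\right)f'=\frac{d-1}{2y^2}\,\sin(2f)\,.
\end{equation}
One looks for profiles $f$ which are smooth on $[0,\infty)$ and obey, for some
constants $a$ and $b$,
\begin{equation}\label{bc0}
  f(0)=0\,,\qquad f'(0)=a>0\,,
\end{equation}
and
\begin{equation}\label{bcinf}
  f(\infty)=b\,,\qquad \lim_{y\to\infty}y^3f'(y)=-(d-1)\sin(2b)\,.
\end{equation}
For $3\leq d\leq 6$ Fan \cite{fan} constructed infinitely many such profiles,
and a stable shrinker is now known in each of these dimensions (see \cite{aks}
and the references there). For $d\geq 7$ Bizo\'n and Wasserman \cite{bw} showed
that there are none. Singularities which are not self-similar do occur in these
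dimensions \cite{b,gin}.

\begin{rem}
The only consequence of smoothness and of the conditions \eqref{bc0} and
\eqref{bcinf} that we shall use is that $f'$ is bounded. Since
\[
  (-t)\,|\nabla u|^2=f'^2+\frac{d-1}{y^2}\,\sin^2\!f\,,
\]
this also follows at once if the blowup is of type~I, that is, if the left side
is bounded.
\end{rem}

The proof in \cite{bw}, which is the only earlier one we know of, begins with
the observation that $h=y^3f'$ solves a linear equation whose zeroth order
coefficient has a sign when $d\geq7$. Four steps follow. An expansion at the
origin shows that $h'$ is initially positive. A first zero of $h'$ is then
excluded by the second derivative test. This test is inconclusive if $d=7$ and
the map lies on the equator at that point, so in this case the equation is
differentiated twice more to find the sign of $h^{(4)}$. Finally, a convexity
argument for large $y$ shows that $h$ is unbounded.

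We keep the opening observation, which is rederived below, and replace all four
steps by one integration. The device itself is classical. Testing a
differentiated equation against the derivative of the solution is familiar from
Casten and Holland \cite{ch} and Matano \cite{m}, and Giga and Kohn \cite{gk}
used integral identities with a Gaussian weight to rule out nonconstant
self-similar profiles for the semilinear heat equation. For targets without an
equator, shrinkers were excluded in \cite{gks} by integrating the
undifferentiated profile equation with such a weight.

\begin{theorem}\label{thm1}
Let $d\geq 7$. Every solution of Eq.~\eqref{eqf} on $(0,\infty)$ with bounded
derivative is constant. In particular, no smooth solution satisfies both
\eqref{bc0} and \eqref{bcinf}.
\end{theorem}

\begin{proof}
Put $h=y^3f'$ and $\rho=y^{d-5}e^{-y^2/4}$. Multiplied by $y^2$,
Eq.~\eqref{eqf} reads
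\begin{equation}\label{first}
  \frac{h'}{y}+\left(\frac{d-4}{y^2}-\frac12\right)h=\frac{d-1}{2}\,\sin(2f)\,.
\end{equation}
Differentiating this and multiplying by $y$ gives
\begin{equation}\label{second}
  h''+\left(\frac{d-5}{y}-\frac{y}{2}\right)h'
  =\bigl[\,2(d-4)+(d-1)\cos(2f)\,\bigr]\,\frac{h}{y^2}\,.
\end{equation}
The left side is $(\rho h')'/\rho$ and the square bracket is at least
$d-7\geq0$, so
\begin{equation}\label{key}
  (\rho\,hh')'\geq\rho\,h'^2\,.
\end{equation}
By assumption $|h|\leq Cy^3$, and then $|h'|\leq C'(y+y^4)$ by \eqref{first}.
Hence $\rho\,hh'$ tends to zero at both ends of $(0,\infty)$, and integration of
\eqref{key} yields $h'\equiv0$. As $h$ tends to zero at the origin, $h\equiv0$.
\end{proof}

Two further remarks concern the meaning of the threshold and the Yang--Mills
flow.

\begin{rem}
The two constants in the square bracket in \eqref{second} are a spectral gap and
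a Lipschitz constant. To see this, write Eq.~\eqref{eqf} as
\[
  Lf=\frac{d-1}{2}\,\sin(2f)\,,\qquad
  L=y^2\partial_y^2+\Bigl((d-1)y-\frac{y^3}{2}\Bigr)\partial_y\,.
\]
The nonlinearity has Lipschitz constant $d-1$, and $L$ is symmetric with respect
to the probability measure $d\mu=c\,y^{d-3}e^{-y^2/4}\,dy$. Recall the
Brascamp--Lieb inequality \cite[Theorem~4.1]{bl} (for the form used here see
\cite[Appendix~A]{dhm}): if $e^{-V(z)}dz$ is a probability measure on an open
interval, with $V$ smooth and $V''>0$, then the variance of a bounded $C^1$
function $F$ is at most $\int (F'^2/V'')\,e^{-V}dz$. For $d>4$ this applies to
$\mu$, with $z=y^2/4$ and $V=z-\frac{d-4}{2}\log z+\mathrm{const}$. It says that
the spectral gap of $-L$ is at least $2(d-4)$. For $d>6$ this value is attained
at the eigenfunction $1-2(d-4)/y^2\in L^2(\mu)$.

If one is willing to quote this inequality, one obtains a second proof of
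nonexistence, in which the equation is never differentiated. Let $d>4$, let $f$
be a smooth solution satisfying \eqref{bc0} and \eqref{bcinf}, and put
$\bar f=\int f\,d\mu$. Then
\begin{align*}
  2(d-4)\int(f-\bar f)^2\,d\mu
  &\leq\int y^2f'^2\,d\mu=-\int(f-\bar f)\,Lf\,d\mu\\
  &=-\frac{d-1}{2}\int(f-\bar f)\bigl(\sin(2f)-\sin(2\bar f)\bigr)\,d\mu\\
  &<(d-1)\int(f-\bar f)^2\,d\mu\,,
\end{align*}
where the last inequality is strict because $f$ is not constant. Thus $d<7$.
Such a comparison of a spectral gap with a Lipschitz constant was used for
reaction-diffusion systems by Conway, Hoff and Smoller \cite{chs}.

The Jacobi operator of the equator map $f=\pi/2$ is $-L-(d-1)$, so the gap is at
least $d-1$ exactly when this map has Morse index one. It was pointed out in
\cite{bw} that this value of the index \cite{b}, together with a conjecture of
Corlette and Wald \cite{cw}, predicts the absence of shrinkers. The computation
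above derives their absence directly from the index.
\end{rem}

\begin{rem}
The profiles of spherically symmetric shrinkers for the Yang--Mills flow on
$\mathbb{R}^d$ solve
\begin{equation}\label{eqg}
  g''+\left(\frac{d-3}{y}-\frac{y}{2}\right)g'=\frac{d-2}{y^2}\,g(g-1)(g-2)\,.
\end{equation}
The same integration gives the second theorem of \cite{bw}.

\begin{theorem}\label{thm2}
Let $d\geq10$. Every solution of Eq.~\eqref{eqg} on $(0,\infty)$ with bounded
derivative is constant. In particular, there is no smooth solution on
$[0,\infty)$ for which $g''(0)>0$ and $y^3g'(y)$ has a finite limit at infinity.
\end{theorem}

\begin{proof}
For $h=y^3g'$ the analogues of \eqref{first} and \eqref{second} are
\begin{gather*}
  \frac{h'}{y}+\left(\frac{d-6}{y^2}-\frac12\right)h=(d-2)\,g(g-1)(g-2)\,,\\
  h''+\left(\frac{d-7}{y}-\frac{y}{2}\right)h'
  =\bigl[\,d-10+3(d-2)(g-1)^2\,\bigr]\,\frac{h}{y^2}\,.
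\end{gather*}
The second equation gives \eqref{key} with $\rho=y^{d-7}e^{-y^2/4}$. Since
$|h|\leq Cy^3$ and $|g|\leq C(1+y)$, the first gives $|h'|\leq C'(y+y^4)$.
Integrating \eqref{key} we again find $h'\equiv0$, and so $h\equiv0$.
\end{proof}
\end{rem}

\end{document}
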